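\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}

\title{A classification of the irreducible algebraic $\A$-hypergeometric functions in every dimension, up to finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study irreducible algebraic $\A$-hypergeometric functions for point configurations of any dimension, normal or not. We show that in each dimension all but finitely many of the systems that are not joins arise, by two explicit operations, from a monomial or from the roots of a polynomial in one variable. The exceptions are bounded explicitly. In particular, apart from joins and finitely many exceptions, a $d$-dimensional configuration with an irreducible algebraic function has at most $2d$ boundary points.
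\end{abstract}

\section{Introduction}

The problem of deciding when a hypergeometric function is algebraic goes back to Schwarz, who solved it for the Gauss function. Beukers and Heckman~\cite{BH} solved it for ${}_nF_{n-1}$. Lists for the Appell, Lauricella and Horn functions are due to Sasaki, Cohen and Wolfart, Kato and Bod; see~\cite{Bod1}, the references there, and~\cite{Goto}. All these functions are $\A$-hypergeometric in the sense of Gelfand, Kapranov and Zelevinsky, and each list concerns a prescribed configuration $\A$ or series of configurations.

Beukers~\cite{Beu} found a combinatorial test that applies to any given normal configuration and parameter vector. Using it, Bod~\cite{Bod2} settled all normal configurations on a line or in a plane. In the plane she found, apart from pyramids, two infinite families of polygons and eight further polygons. We know of no result of this kind in higher dimension.

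In this paper we determine the infinite families in every dimension, without assuming normality, and prove that only finitely many cases remain. We first fix the terminology.

\begin{defn}
A \emph{configuration of rank $r$} is a family $\A=(a_1,\dots,a_N)$ of vectors spanning $\Q^r$, such that some linear form $h$ satisfies $h(a_i)=1$ for all $i$. We put $\Lambda=\Z\A$. A \emph{relation} is a vector $l\in\R^N$ with $\sum l_ia_i=0$. For $\beta\in\C^r$, the system $H_\A(\beta)$ consists of the equations
\[
\prod_{l_i>0}\partial_i^{l_i}\Phi=\prod_{l_i<0}\partial_i^{-l_i}\Phi\quad(l\text{ an integral relation}),\qquad \sum_i a_i\,z_i\partial_i\Phi=\beta\,\Phi .
\]
\end{defn}

A basis of $\Lambda$ brings us to the usual setting $\Z\A=\Z^r$. We allow repeated points, which only replace a variable by a sum of variables. We write $Q(\A)$ for the convex hull of $\A$, which has dimension $r-1$, and $C(\A)$ for the cone over it. Volumes are normalized so that a basis of $\Lambda$ in the hyperplane $h=1$ spans a simplex of volume $1$. The \emph{denominator} of $\beta\in\Q^r$ is its order modulo $\Lambda$. Pairs $(\A,\beta)$ are \emph{isomorphic} if they differ by a linear isomorphism, a renumbering of the points and a translation of $\beta$ over $\Lambda$.

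The vector $\beta$ is \emph{non-resonant} if $\beta+\Lambda$ avoids the hyperplanes spanned by the facets of $C(\A)$, and \emph{totally non-resonant} if it avoids all hyperplanes spanned by points of $\A$. A non-resonant system is irreducible, and the converse holds unless $\A$ is a pyramid \cite{GKZ,SW}. We call $(\A,\beta)$ \emph{algebraic} if $\beta$ is non-resonant and all solutions of $H_\A(\beta)$ are algebraic.

We call $\A$ a \emph{join} if it can be divided into two non-empty parts that span complementary subspaces. Pyramids are joins. A join is algebraic exactly when both parts are (Corollary~\ref{cor:hull}), so it suffices to treat the other configurations.

An \emph{exact cover} is a partition of $\Z$ into residue classes $c_1+m_1\Z,\dots,c_n+m_n\Z$ with $n\ge2$ and $m_j>0$. Comparing densities gives $\sum 1/m_j=1$.

\begin{defn}
Let $a$ be a point of $\A$. We define two operations on the pair $(\A,\beta)$.
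\begin{itemize}
\item \emph{Doubling} adds a second copy of $a$ and keeps $\beta$.
\item \emph{Splitting} along an exact cover $(c_j+m_j\Z)_{j=1}^n$ replaces $a$ by new vectors $a'_1,\dots,a'_n$, and $\beta$ by $\beta'$, where
\[
a=\sum_{j=1}^n\frac{1}{m_j}\,a'_j,\qquad \beta'=\beta-\sum_{j=1}^n\frac{c_j}{m_j}\,a'_j .
\]
The first equation is the only condition imposed on the $a'_j$, so the rank grows by $n-1$.
\end{itemize}
\end{defn}

\begin{defn}\label{def:elem}
Let $(\A_0,\beta_0)$ be a pair with $\beta_0$ rational and $\beta_0\notin\Z\A_0$. Suppose that either $\A_0$ is a single point, or $\A_0$ has rank $2$ and $h(\beta_0)\in\Z$. A pair $(\A,\beta)$ obtained from it, up to isomorphism, by finitely many doublings and splittings is called \emph{elementary}. We then also call $\A$ elementary.
\end{defn}

We can now state the main result.

\begin{thm}\label{thm:main}
Every elementary pair is algebraic.

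Conversely, let $(\A,\beta)$ be an algebraic pair of rank $r$ such that $\A$ is not a join. Then $\beta$ is rational, say with denominator $D$, and either $(\A,\beta)$ is elementary or
\[
D\cdot\vol(Q(\A))\le 2^{(12r)^{9r}} .
\]
For each $r$ there are, up to isomorphism, only finitely many such pairs without repeated points that are not elementary.
\end{thm}

\begin{cor}\label{cor:main}
Let $\A$ be a configuration of rank $r\ge2$ without repeated points that is not a join.
\begin{enumerate}
\item[(a)] There are infinitely many $\beta$ modulo $\Lambda$ such that $(\A,\beta)$ is algebraic if and only if $\A$ is elementary.
\item[(b)] Suppose that $(\A,\beta)$ is algebraic for some $\beta$. Then, with finitely many exceptions for each $r$, at most $2r-2$ points of $\A$ lie on the boundary of $Q(\A)$, and all but at most $2r-4$ points of $\A$ lie on one line.
\end{enumerate}
\end{cor}

For $r=3$, a collinear configuration with one splitting consists of points on a line and two further points whose midpoint lies on that line. Both infinite families of~\cite{Bod2} have this form, and (b) gives the bound of four boundary points found there. Corollary~\ref{cor:hull} extends the complete planar list to non-normal configurations. For $r=4$ the families are written out in Remark~\ref{rmk:four}. We do not list the exceptions for $r\ge4$. They can be found by a finite computation, but our bound is too large to make this practical. Exceptions of volume $2^r-1$ exist for all $r\ge3$ (Remark~\ref{rmk:exceptions}).

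Section~\ref{sec:criterion} gives a criterion for algebraicity that does not need normality, and Section~\ref{sec:elementary} applies it to elementary pairs. We then study parameters that can be moved along a line without violating the criterion. Section~\ref{sec:circuits} treats one circuit at a time, and Section~\ref{sec:movable} shows that such parameters give elementary pairs. Finally, Section~\ref{sec:large} shows that the parameter can be moved whenever the volume or the denominator is large.

\section{A criterion for algebraic functions}\label{sec:criterion}

We replace the count of apex points in~\cite{Beu} by the height of the lowest one.

\begin{defn}
For $\beta\in\R^r$ let
\[
\tau(\beta)=\min\{h(p)\mid p\in(\beta+\Lambda)\cap C(\A)\}.
\]
We call $\beta$ \emph{definite} if $\tau(\beta)+\tau(-\beta)=r$.

Let $E(\beta)=\{\gamma\in\R^N\mid\sum\gamma_ia_i=\beta\}$. A point $\gamma\in E(\beta)$ is a \emph{vertex} if the $a_i$ with $\gamma_i\notin\Z$ are linearly independent. Its \emph{age} is the sum $\sum_i\{\gamma_i\}$ of the fractional parts of its coordinates.
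\end{defn}

The vertices are the exponents of the usual $\Gamma$-series. The decomposition of $E(\beta)$ by the hyperplanes $\gamma_i\in\Z$ is already used in~\cite{Beu}; see also~\cite{Ver} for the invariant Hermitian form.

\begin{lem}\label{lem:vertices}
We always have $\tau(\beta)+\tau(-\beta)\le r$. Equality holds if and only if all vertices of $E(\beta)$ have exactly $r$ non-integral coordinates and the same age. A definite vector is totally non-resonant.
\end{lem}

\begin{proof}
For a vertex $\gamma$, the point $\sum\{\gamma_i\}a_i$ lies in $(\beta+\Lambda)\cap C(\A)$. Conversely, a point $p$ of this set is a non-negative combination of independent points of $\A$. Subtracting an integral vector from the coefficients gives a vertex of age at most $h(p)$. So $\tau(\beta)$ is the smallest age of a vertex.

The vertices of $E(-\beta)$ are the negatives of those of $E(\beta)$. The ages of $\gamma$ and $-\gamma$ add up to the number of non-integral coordinates of $\gamma$, which is at most $r$. This gives the first two statements. If $\beta$ is not totally non-resonant, some vertex has fewer than $r$ non-integral coordinates.
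\end{proof}

For normal $\A$, the next theorem is another form of Beukers' criterion. His proof uses normality, so we give a proof by standard Hodge theory.

\begin{thm}\label{thm:criterion}
The pair $(\A,\beta)$ is algebraic if and only if $\beta$ is rational and $k\beta$ is definite for all $k$ coprime to the denominator $D$ of $\beta$.
\end{thm}

\begin{proof}
A solution is homogeneous of weight $\beta$ under the torus $\operatorname{Hom}(\Lambda,\C^*)$, so a non-zero algebraic solution exists only if $\beta$ is rational. By Lemma~\ref{lem:vertices} we may therefore assume that $\beta$ is rational and non-resonant. Then $D>1$, and $k\beta$ is non-resonant for all $k$ coprime to $D$.

Let $T$ be the torus with character lattice $\Lambda'=\Lambda+\Z\beta$, and let $X_z\subset T$ be the hypersurface $\sum z_it^{a_i}=1$. Here $z$ ranges over a sufficiently small dense Zariski open subset of $\C^N$. The cyclic group $\operatorname{Hom}(\Lambda'/\Lambda,\C^*)$ acts on $X_z$ by translations. For $k\in(\Z/D\Z)^*$, let $W_k$ be the local system formed by the eigenspaces of $H^{r-1}(X_z,\C)$ for the character $k\beta$. We use two known results. Signs of characters depend on conventions, and do not matter because the statement is symmetric in $\pm\beta$.
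\begin{itemize}
\item For non-resonant rational parameters, and without assuming normality, $H_\A(k\beta)$ is isomorphic to the Gauss--Manin connection of $W_{\pm k}$ \cite[Corollary~1.6 and Section~4]{AS}. (That paper uses a larger abelian covering with the same eigenspace.) So $W_k$ is irreducible, the singularities are regular, and algebraicity means finite monodromy.
\item A non-trivial character occurs in $H^*_c(X_z)$ only in degree $r-1$. The dimensions of the graded pieces of the Hodge filtration on its eigenspace are the coefficients of the polynomial $(1-q)^{r+1}\sum_n\ell_nq^n$. Here $\ell_n$ counts the interior points of $n\cdot\operatorname{conv}(0,\A)$ in the corresponding class of $\Lambda'/\Lambda$. This is the equivariant Danilov--Khovanskii formula \cite[Section~2]{MT}.
\end{itemize}

Since $\beta+\Lambda$ avoids the boundary of $C(\A)$, the polynomial for the class of $\beta$ equals, up to a power of $q$,
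\[
P_\beta(q)=(1-q)^r\sum_{p\in(\beta+\Lambda)\cap C(\A)}q^{h(p)}.
\]
For the same reason, Stanley's reciprocity theorem for rational cones~\cite{Sta} gives $q^rP_\beta(1/q)=P_{-\beta}(q)$. So the lowest exponent of $P_\beta$ is $\tau(\beta)$ and the highest is $r-\tau(-\beta)$. The same applies to $k\beta$. By Poincar\'e duality, $k\beta$ is definite if and only if the Hodge filtration of $W_k$ has a single non-zero graded piece.

The weight filtration is flat and rational, and the $W_k$ are irreducible and Galois conjugate. Hence $W=\bigoplus W_k$ is the complexification of a pure polarizable variation of Hodge structure, and its monodromy preserves a lattice. If every $W_k$ has a single Hodge type, the Hodge metric of $W$ is flat. The monodromy then preserves a lattice and a positive definite form, so it is finite.

Conversely, if one $W_k$ has finite monodromy, then so do its conjugates, and $W$ becomes trivial on a finite covering. The Hodge components of a flat global section are flat, by the theorem of the fixed part \cite[Theorem~7.22]{Sch}. So the Hodge decomposition of each $W_k$ is flat, and by irreducibility it has one term.
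\end{proof}

\begin{cor}\label{cor:hull}
A join is algebraic if and only if both parts are, with the corresponding components of $\beta$. Moreover, $(\A,\beta)$ is algebraic if and only if $(Q(\A)\cap\Lambda,\beta)$ is. In particular, the classification of~\cite{Bod2} extends to all configurations of rank $2$ or $3$.
\end{cor}

\begin{proof}
The function $\tau$ is additive for joins, and each part satisfies the inequality of Lemma~\ref{lem:vertices}. Furthermore, $\tau$ depends only on $Q(\A)$ and $\Lambda$. For $r\le3$ the set $Q(\A)\cap\Lambda$ is normal.
\end{proof}

\section{Elementary point configurations}\label{sec:elementary}

In this section we prove the first statement of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:operations}
Let $\beta$ be real, and let $(\A',\beta')$ arise from $(\A,\beta)$ by a doubling or a splitting. Then $\beta'$ is definite if and only if $\beta$ is.
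\end{lem}

\begin{proof}
Doubling changes neither the cone nor the lattice. For a splitting of $a$, let $t$ be the coordinate of $E(\beta)$ that belongs to $a$. Replacing $t$ by the $n$ coordinates $(t-c_j)/m_j$ is a bijection $E(\beta)\to E(\beta')$. Exactly one new coordinate is integral if $t\in\Z$, and none is otherwise. The relations of $\A'$ are those of $\A$ with $a$ written as $\sum a'_j/m_j$. So vertices correspond to vertices, and the number of non-integral coordinates grows by $n-1$, as does the rank.

The functions $\sum_j\{(t-c_j)/m_j\}$ and $\{t\}$ are right continuous, have slope $1$ and jump by $-1$ exactly at the integers. Their difference is constant, so all ages change by the same amount. Now apply Lemma~\ref{lem:vertices}.
\end{proof}

\begin{prop}\label{prop:elementary}
Every elementary pair is algebraic.
\end{prop}

\begin{proof}
Let $(\A,\beta)$ arise from $(\A_0,\beta_0)$ as in Definition~\ref{def:elem}. If $\A_0=(a)$ and $\beta_0=sa$, then $\tau(\beta_0)+\tau(-\beta_0)=\{s\}+\{-s\}=1$. In the case of rank $2$, both $\tau(\pm\beta_0)$ are positive integers. So $\beta_0$ is definite in both cases, and so is $\beta$ by Lemma~\ref{lem:operations}.

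Every unit modulo the denominator of $\beta$ is represented by an integer $k$ coprime to the denominator of $\beta_0$ and to all moduli used. Then $k\beta$ arises from $k\beta_0$ through the exact covers $(kc_j+m_j\Z)_j$. So $k\beta$ is definite as well, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{rmk}
The functions themselves are easy to describe, although we will not need this. A single point gives a monomial. For $a_i=(n_i,1)$ and $\beta_0=(s,0)$, the powers $\rho^{-s}$ of the roots $\rho$ of $\sum z_it^{n_i}$ are solutions; this is classical, compare~\cite{Stu}. Doubling replaces a variable by a sum. Splitting, with $0\le c_j<m_j$, substitutes $\prod(m_jz'_j)^{1/m_j}$ for a variable and multiplies by $\prod(z'_j)^{-c_j/m_j}$. On $\Gamma$-series this is the Gauss multiplication formula for exact covers~\cite{Bee}. For ${}_nF_{n-1}$, the corresponding families are among the imprimitive cases of \cite[Section~5]{BH}.
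\end{rmk}

\section{Circuits with a movable parameter}\label{sec:circuits}

\begin{defn}
Let $\beta,u\in\Q^r$ with $u\ne0$. We call $\beta$ \emph{movable} in the direction $u$ if $\beta$ is definite and $\beta+su$ is definite for all $s$ outside a closed discrete subset of $\R$.
\end{defn}

To each circuit, that is, each minimal dependent set of indices, we will attach a periodic arrangement of lines. The next lemma determines these arrangements. Its Euler count is the one from Melchior's proof of the Sylvester--Gallai theorem, carried out on a torus.

\begin{lem}\label{lem:lines}
Consider a locally finite set of non-vertical lines in the $(s,t)$-plane, with at least two slopes and invariant under a lattice of rank $2$. Let each line carry a sign. Suppose that for all $s$ outside a closed discrete set, the lines meet the vertical line over $s$ in distinct points with alternating signs. Then there are two or three slopes, and the lines of each slope are equally spaced and have the same sign. If there are three slopes, the lines form an affine image of the tiling by equilateral triangles.
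\end{lem}

\begin{proof}
Fix $s_0$, and number the lines by $\Z$ in their vertical order just to the left of $s_0$. Group them according to their point over $s_0$. On passing $s_0$, each group is reversed. This preserves the parity of the positions in a group of odd size and changes it in a group of even size. The signs alternate on both sides, so the sizes are all odd or all even.

Whenever they are all even, add the vertical line over $s_0$. The enlarged arrangement is locally finite and periodic, and each crossing lies on at least three lines. It gives a cell decomposition of a torus with $v$ vertices, $e$ edges and $f$ faces, where
\[
v-e+f=0,\qquad 2e\ge6v,\qquad 2e\ge3f .
\]
Both inequalities must be equalities. So all faces are triangles, and exactly three lines pass through each crossing.

Let $p_n$ ($n\in\Z$) be the consecutive crossings on a line $\ell$, and let $p_np_{n+1}q_n$ be the adjacent faces on one side. Three faces meet at $p_n$ on this side, so $q_{n-1}p_nq_n$ is a face. The faces $q_{n-1}p_nq_n$, $p_np_{n+1}q_n$ and $q_np_{n+1}q_{n+1}$ are consecutive around $q_n$, so $q_{n-1},q_n,q_{n+1}$ are collinear. Thus the $q_n$ are the consecutive crossings on a line that does not meet $\ell$. In other words, the third line through a corner of a face is parallel to the opposite side. Any two adjacent faces therefore form a parallelogram, and the enlarged arrangement is an affine image of the equilateral tiling.

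There are two slopes if vertical lines were added, and three otherwise. In both cases each crossing lies on one line of each slope, and the signs of these lines alternate in the order of the slopes. Any two lines of different slopes cross, so the sign depends only on the slope.
\end{proof}

For a non-zero vector $u$ in the span of $\A$, let
\[
U=\{x\in\R^N\mid\textstyle\sum x_ia_i=u\}.
\]
A point of $U$ is \emph{basic} if its support is independent. A \emph{line of $U$} is a one-dimensional set of the form $\{x\in U\mid\supp x\subseteq J\}$. By enlarging $J$ we may assume that it consists of $r+1$ indices whose points span. The line is then $x+\R l$, where $l$ is a relation whose support $Z$ is the unique circuit in $J$. Every circuit arises in this way.

Each coordinate $i\in Z$ vanishes at exactly one point of the line. We call these points the \emph{nodes}; they are basic. The indices in $Z$ that vanish at the same node form a \emph{block}. If the support of every basic point spans, then all blocks are singletons.

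\begin{lem}\label{lem:circuit}
Let $\beta$ be movable in the direction $u$. Consider a line $x+\R l$ of $U$, with $J$ and $Z$ as above, and let $\gamma\in E(\beta)$ be supported in $J$. Suppose that the line has at least two blocks.
\begin{enumerate}
\item[(a)] There are at most three blocks, and $l$ has constant sign on each.
\item[(b)] For each block $S$, the sets $\{t\in\R\mid\gamma_i+tl_i\in\Z\}$ with $i\in S$ are disjoint, and their union is an arithmetic progression.
\item[(c)] If there are three blocks and $|Z|=3$, then $\sum_{i\in Z}\gamma_i\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $x$ and $l$ rational. Put $f_i(s,t)=\gamma_i+sx_i+tl_i$, so that $f(s,t)\in E(\beta+su)$. For $i\in Z$, give the lines $f_i\in\Z$ the sign of $l_i$. This is a periodic arrangement, and its slopes $-x_i/l_i$ correspond to the blocks.

Fix $s$ such that $\beta+su$ is definite. If $f_i(s,t)\in\Z$ for some $i\in Z$, then $f(s,t)$ is a vertex, because $J\setminus\{i\}$ is a basis. By Lemma~\ref{lem:vertices}, no other coordinate in $J$ is integral there. Since $\sum l_i=0$, the function $t\mapsto\sum_i\{f_i(s,t)\}$ is piecewise constant. It drops by $1$ at a positive line and rises by $1$ at a negative line. On the line itself it takes the smaller of the two values. All vertices have the same age, so the signs alternate.

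Lemma~\ref{lem:lines} now gives (a), and it gives (b) on setting $s=0$. In case (c), each $f_i$ takes consecutive integral values on the consecutive lines of one direction of a triangular tiling. So $\sum_{i\in Z}\varepsilon_if_i$ is an integral constant for suitable signs $\varepsilon_i$. Since $\sum\varepsilon_il_i=\sum l_i=0$ and the three $l_i$ are non-zero, the signs are equal.
\end{proof}

\section{Point configurations with a movable parameter}\label{sec:movable}

We now pass from circuits to the whole configuration.

\begin{thm}\label{thm:movable}
If $\A$ is not a join and $\beta$ is movable, then $(\A,\beta)$ is elementary.
\end{thm}

The proof needs one lemma of linear algebra, modelled on Tutte's decomposition of a matroid into the bridges of a circuit. We say that indices $i$ and $j$ are \emph{linked} in $U$ if $x_i=\lambda x_j$ on all of $U$ for some $\lambda>0$.

\begin{lem}\label{lem:generic}
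Let $\A$ have no repeated points, and let $u\neq0$ lie in its real span. Suppose that
\begin{enumerate}
\item[(1)] every index lies in the support of a basic point of $U$;
\item[(2)] on each line $x+\R l$ with at least two blocks, $l$ has constant sign on each block;
\item[(3)] no two distinct indices are linked.
\end{enumerate}
Then the support of every basic point spans.
\end{lem}

\begin{proof}
We use induction on $N$. Let $x$ be basic with support $I$, and let $B$ be the complement of $I$. We may assume that $B$ is non-empty. A relation $l$ is determined by its restriction $l_B$. Call $l\ne0$ \emph{minimal} if $\supp l_B$ is minimal under inclusion. By Rockafellar's theorem on elementary vectors~\cite{Roc}, every relation $l$ is a sum of minimal relations whose non-zero coordinates in $B$ have the same signs as those of $l$. We refer to the summands as \emph{terms} of $l$.

If $l$ is minimal, every relation supported in $I\cup\supp l_B$ is a multiple of $l$. So $x+\R l$ is a line, and $\supp l_B$ is one of its blocks. If $l_I\ne0$ there is another block, and then $l_B\ge0$ or $l_B\le0$ by (2). Call a minimal relation \emph{positive} if $l_B\ge0$. A positive relation has $l_I\neq0$, since its coordinates sum to zero.

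\emph{Step 1. Every $i\in B$ occurs in a positive relation, and the positive relations span all relations.}
Take a basic point $x'$ with $x'_i\ne0$, and a term $l$ of $x'-x$ with $l_i\ne0$. The support of $l_B$ lies in the independent set $\supp x'$, so $l_I\ne0$. Hence $l$ or $-l$ is positive. It follows that some sum $l^*$ of positive relations is strictly positive on $B$. For any relation $l$ and large $\lambda$, all terms of $l+\lambda l^*$ are positive. This proves the second claim.

\emph{Step 2. If $l$ and $l'$ are positive and $l_i=l'_i>0$ for some $i\in B$, then $l_I=l'_I$.}
Otherwise $l-l'$ has a term $m$ with $m_I\ne0$. If $m_B\ge0$, then $\supp m_B\subseteq\supp l_B\setminus\{i\}$, contradicting the minimality of $l$. If $m_B\le0$, we contradict the minimality of $l'$ in the same way.

\emph{Step 3. A smaller configuration.}
Fix $i\in B$, and let $g$ be the restriction to $I$ of a positive relation involving $i$. Let $\mathcal P$ be the set of positive relations with $l_I=g$, and let $B'$ be the union of the sets $\supp l_B$ for $l\in\mathcal P$. By Step~2, a positive relation either vanishes on $B'$ or is a multiple of an element of $\mathcal P$. Put
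\[
u'=-\sum_{j\in I}g_ja_j\ne0,\qquad U'=\Big\{y\in\R^{B'}\Bigm|\sum_{j\in B'}y_ja_j=u'\Big\}.
\]

We claim that the basic points of $U'$ are the vectors $l_{B'}$ with $l\in\mathcal P$. These are basic: a relation supported in $\supp l_B$ is a multiple of $l$ that vanishes on $I$, and hence is zero. Conversely, let $y$ be basic, and take a term of the relation $(g,y)$. It is non-zero on $I$, because $\supp y$ is independent, and it is non-zero on $B'$. So it is a multiple of some $l\in\mathcal P$. Then $l_{B'}\in U'$ is supported in $\supp y$, and therefore equals $y$.

Thus $U'$ satisfies (1), and all its basic points are non-negative. On a line of $U'$, the coordinates of a block vanish at its node and are positive at any other node. This gives (2). It also shows that a line has at most two blocks, since the coordinates of a middle block would change sign. If two indices were linked in $U'$, the same proportionality would hold for all positive relations. By Step~1 it would hold for all relations, and hence on $U$, because $x_B=0$. So $U'$ satisfies (3).

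Since $|B'|<N$, the induction hypothesis shows that all blocks in $U'$ are singletons. A circuit in $B'$ would then have two elements, which is impossible without repeated points. So $B'$ is independent, and $U'$ is a single point with positive coordinates. Now (3) forces $B'=\{i\}$. Hence $a_i$ is a multiple of $u'$ and lies in the span of the $a_j$ with $j\in I$. This holds for all $i\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:movable}]
Let $u$ be a direction in which $\beta$ is movable. We use induction on $N$. A definite vector is not in $\Lambda$, which settles $N=1$. If $\A$ has a repeated point, we delete one copy and use Lemma~\ref{lem:operations} and the induction hypothesis. So let $N\ge2$ and let the points be distinct.

By Whitney's theorem on the components of a matroid \cite[Chapter~4]{Oxl}, a family of non-zero vectors is not a join if and only if any two of its members lie in a common circuit. This applies to $\A$, and also to $\A$ with $u$ appended. In particular, every index lies in the support of a basic point of $U$.

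Call the classes of linked indices \emph{strings}. For a string $S$ put $y_S=\sum_{i\in S}x_i$. On $U$ we have $x_i=w_iy_S$ for $i\in S$, with rational $w_i>0$ of sum $1$. The coordinates of every relation satisfy the same proportionality. Let $\bar\A$ consist of the points $\bar a_S=\sum_{i\in S}w_ia_i$. The map $x\mapsto(y_S)$ identifies $U$ with the corresponding space $\bar U$ for $\bar\A$, and it identifies the relations of $\A$ and $\bar\A$. Hence it matches circuits, basic points, lines and blocks.

\emph{Claim. If a string $S$ with $|S|\ge2$ is a block of a line with at least two blocks, then $(\A,\beta)$ is elementary.}

Let $\eta$ be the function $\sum_{i\in S}\gamma_i$ on $E(\beta)$, plus a constant to be chosen. Then $\gamma_i=w_i(\eta-c_i)$ for $i\in S$, with constants $c_i$. By Lemma~\ref{lem:circuit}(b), the progressions $c_i+w_i^{-1}\Z$ are disjoint and their union is a progression. Its density is $\sum w_i=1$, so we can choose the constant such that the union is $\Z$. Then $c_i$ and $m_i=1/w_i$ are integers, and they form an exact cover.

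Let $\A_1$ be obtained from $\A$ by replacing the points of $S$ by $\bar a_S$. Its span contains $u$ and
\[
\beta_1=\beta+\sum_{i\in S}\frac{c_i}{m_i}a_i=\eta\,\bar a_S+\sum_{i\notin S}\gamma_ia_i .
\]
The relations of $\A$ are those of $\A_1$ with $\bar a_S$ written out. So $\A_1$ is not a join, and $(\A,\beta+su)$ is a splitting of $(\A_1,\beta_1+su)$ for every $s$. By Lemma~\ref{lem:operations}, $\beta_1$ is movable. The claim follows from the induction hypothesis.

Suppose now that $\bar a_S=\bar a_{S'}$ for two strings. Take a basic point $y\in\bar U$ with $y_S\ne0$. Then $y_{S'}=0$, and the relation $\bar a_S-\bar a_{S'}=0$ gives a line through $y$ whose blocks are $S$ and $S'$. Since the points of $\A$ are distinct, one of these strings has at least two elements, and the claim applies.

Otherwise $\bar\A$ has no repeated points. It satisfies the hypotheses of Lemma~\ref{lem:generic}: we have seen (1), condition (2) follows from Lemma~\ref{lem:circuit}(a), and (3) holds by construction. So all blocks in $\bar U$ are singletons. By Lemma~\ref{lem:circuit}(a), every circuit of $\bar\A$ has exactly three elements. Thus the line through any two points of $\bar\A$ contains a third. If $a,b,c$ were not collinear, third points $b'$ on $ab$ and $c'$ on $ac$ would give a circuit $\{b,b',c,c'\}$. Hence $\bar\A$ has rank $2$.

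Every string lies in a circuit, and so is a block of a line with three blocks. By the claim we may assume that all strings are singletons. Then $\A=\bar\A$ has rank $2$, and Lemma~\ref{lem:circuit}(c) with $J=Z$ gives $h(\beta)\in\Z$. As $\beta\notin\Lambda$, the pair is elementary.
\end{proof}

\section{Point configurations with large volume or large denominator}\label{sec:large}

It remains to find a direction in which $\beta$ can be moved. Lawrence~\cite{Law} proved that the closed subgroups of a torus that avoid a given open set have finitely many maximal members, and Borisov~\cite{Bor} applied this to factorial ratios. We need a quantitative variant for Galois orbits of cosets.

Put $M=4r$, and define $b_0,\dots,b_M$ by $Mb_j=M^{(8M^2)^j}$. Let $O\subseteq(\R/\Z)^M$ be the image of the open simplex
\[
\Sigma=\{y\in\R^M\mid y_i>0,\ \textstyle\sum y_i<r\}.
\]
We regard $\chi\in\Z^M$ as a homomorphism $(\R/\Z)^M\to\R/\Z$, and write $|\chi|$ for its maximum norm.

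\begin{lem}\label{lem:lawrence}
Let $G\subseteq(\R/\Z)^M$ be a closed subgroup, let $\xi$ have finite order $D$ modulo $G$, and suppose that $Y=\bigcup_{\gcd(k,D)=1}(k\xi+G)$ avoids $O$. Then there is a set $X\subset\Z^M$ of vectors of norm at most $b_M$, all vanishing on $Y$, such that $Y+K_X$ avoids $O$. Here $K_X$ is the image of $X^\perp\subseteq\R^M$.
\end{lem}

\begin{proof}
Suppose that $X$ consists of $j$ independent vectors of norm at most $b_j$ that vanish on $Y$, and that $Y+K_X$ meets $O$. We will find a further independent vector of norm at most $b_{j+1}$ that vanishes on $Y$. This suffices: we start with $X=\emptyset$, and for $j=M$ we have $K_X=0$.

Put $\Delta=(Mb_j)^M$, $\varepsilon=\Delta^{-2}$ and $\delta=\varepsilon^M/\Delta$. Some translate of $X^\perp$ meets $\Sigma$ and maps into $Y+K_X$. The elements of $X$ take integral values on it. By Cramer's rule, each vertex of its intersection with $\bar\Sigma$ has denominator at most $\Delta$. For each of the $M+1$ inequalities defining $\Sigma$, choose a vertex at which it is strict, and let $p$ be the average of these vertices. At $p$ each inequality holds with a margin of at least $1/((M+1)\Delta)\ge M\varepsilon$. So the function
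\[
g(y)=\prod_{i=1}^M\max\big(0,\,1-\|y_i-p_i\|/\varepsilon\big)
\]
vanishes outside $O$, where $\|\cdot\|$ is the distance to $\Z$.

The Fourier coefficients of $\max(0,1-\|y\|/\varepsilon)$ are $\varepsilon$ for $n=0$ and $\sin^2(\pi n\varepsilon)/(\pi^2n^2\varepsilon)$ for $n\ne0$. Hence
\[
\sum_\chi|\hat g(\chi)|=1,\qquad \sum_{|\chi|>R}|\hat g(\chi)|\le\frac{M}{\varepsilon R}\quad(R\ge1).
\]
Since these one-variable coefficients are non-negative, the mean of $g$ over $p+K_X$ is at least $\varepsilon^M$.

Let $c(\chi)$ be the mean of $e^{2\pi i\chi(y)}$ over $Y$. As $g$ vanishes on $Y$, we have $\sum\hat g(\chi)c(\chi)=0$. The part of this sum with $\chi\in\Q X$ is the mean of $g(y+y')$ over $y\in Y$ and $y'\in K_X$. The set $Y$ is evenly distributed over the cosets of $K_X$ that it meets, because $(\Z/D\Z)^*$ maps onto $(\Z/D'\Z)^*$ with equal fibres for $D'\mid D$. These cosets are components of the common kernel of $X$. The number of components is the greatest common divisor of the maximal minors of $X$, which is at most $\Delta$. So this part of the sum is at least $\delta$.

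Taking $R=2M/(\varepsilon\delta)$, we find $\chi\notin\Q X$ with $|\chi|\le R$ and $|c(\chi)|\ge\delta/2$. Then $\chi$ vanishes on $G$. If $\chi(\xi)$ has order $q$, then $c(\chi)$ is the mean of the primitive $q$-th roots of unity, so $|c(\chi)|\le1/\varphi(q)$. Hence $q\le2\varphi(q)^2\le8/\delta^2$. The vector $q\chi$ vanishes on $Y$, and since $M\ge4$,
\[
|q\chi|\le16M\Delta^{6M+5}\le\Delta^{6M+6}\le b_{j+1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:large}
Let $(\A,\beta)$ be algebraic, and let $D$ be the denominator of $\beta$. Suppose that a basis $I\subseteq\A$ of $\Q^r$ satisfies $D\cdot[\Lambda:\Z I]>(Mb_M)^r$. Then $\beta$ is movable.
\end{prop}

\begin{proof}
Let $\Psi$ be the set of linear forms that are integral on $\Lambda+\Z\beta$ and have absolute value at most $2b_M$ on the points of $I$. For any $r$ of them, the determinant of their values on $I$ is divisible by $[\Lambda+\Z\beta:\Z I]=D\cdot[\Lambda:\Z I]$. Its absolute value is at most $r!(2b_M)^r\le(Mb_M)^r$, so it is zero. Hence all forms in $\Psi$ vanish on some rational $u\ne0$.

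By Theorem~\ref{thm:criterion}, $\beta$ is definite and hence totally non-resonant. So $\beta+su$ is totally non-resonant for all $s$ outside a closed discrete set. Fix such an $s$, and suppose that $\beta+su$ is not definite. Then there are $p,p'\in C(\A)$ with
\[
p\equiv\beta+su,\qquad p'\equiv-\beta-su\pmod\Lambda,\qquad h(p)+h(p')<r .
\]
By total non-resonance, $p$ and $p'$ lie in the interiors of the cones spanned by bases $I'$ and $I''$ in $\A$. Regarding the bases as matrices, define
\[
\pi:\R^M\to\R^r\times\R^r,\qquad\pi(y_1,y_2,y_3,y_4)=(Iy_1+I'y_2,\ Iy_3+I''y_4).
\]
Taking $y_1$ and $y_3$ small and positive shows that $(p,p')\in\pi(\Sigma)$.

Let $\bar\pi:(\R/\Z)^M\to(\R^r/\Lambda)^2$ be the induced surjection. Let $Y$ be the preimage of the set of pairs $(k\beta,-k\beta)$ with $\gcd(k,D)=1$. A point of $Y\cap O$ would give $\tau(k\beta)+\tau(-k\beta)<r$, so $Y$ avoids $O$ by Theorem~\ref{thm:criterion}. Apply Lemma~\ref{lem:lawrence} with $G=\ker\bar\pi$ to obtain $X$.

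For $v\in\R^r$ put $\sigma(v)=(I^{-1}v,0,-I^{-1}v,0)$, so that $\pi(\sigma(v))=(v,-v)$. Every $\chi\in X$ vanishes on $Y$, and hence on $G$. So the linear form $v\mapsto\chi\cdot\sigma(v)$ is integral on $\beta$ and on $\Lambda$, and it belongs to $\Psi$. It follows that $\sigma(u)\in X^\perp$. Therefore $Y+K_X$ contains the whole fibre of $\bar\pi$ over $(\beta+su,-\beta-su)$. This fibre meets $O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Proposition~\ref{prop:elementary}, and rationality is part of Theorem~\ref{thm:criterion}. Let $(\A,\beta)$ be algebraic but not elementary, with $\A$ not a join. Choose a basis $I\subseteq\A$ for which $v=[\Lambda:\Z I]$ is maximal. Theorem~\ref{thm:movable} and Proposition~\ref{prop:large} give
\[
Dv\le(Mb_M)^r=(4r)^{r(128r^2)^{4r}}.
\]
By Cramer's rule, the coordinates of the points of $\A$ in the basis $I$ lie in $[-1,1]\cap\frac1v\Z$. This leaves finitely many sets $\A$, and finitely many $\beta$ modulo $\Lambda$ for each. Moreover, $Q(\A)$ lies in the simplex in $h=1$ on which all coordinates are at least $-1$. This simplex has volume $(r+1)^{r-1}v$. Hence
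\[
\log_2\big(D\cdot\vol(Q(\A))\big)\le\big(r+r(12r)^{8r}\big)\log_2(4r)\le4r^2(12r)^{8r}\le(12r)^{9r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\A$ is elementary, varying $\beta_0$ gives algebraic parameters with unbounded denominators. Otherwise the denominators are bounded by Theorem~\ref{thm:main}. This proves (a).

For (b) we may assume that $\A$ is elementary. A splitting into $n$ points raises the rank by $n-1$ and creates $n\le2(n-1)$ new points. The equation $\sum_{j=1}^n1/m_j=1$ has finitely many solutions for each $n$, so only finitely many sets of rank $r$ arise from a single point. We may therefore assume that $\A_0$ has rank $2$. Then at most $2(r-2)$ points of $\A$ are not in $\A_0$. A strictly positive combination of all points remains one after a doubling or a splitting. So the relative interior of the segment $Q(\A_0)$ lies in that of $Q(\A)$, and at most two points of $\A_0$ lie on the boundary of $Q(\A)$.
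\end{proof}

\begin{rmk}\label{rmk:four}
The exact covers with at most three classes have moduli $(2,2)$, $(3,3,3)$ or $(2,4,4)$. So, with finitely many exceptions, a three-dimensional set $\A$ that is not a join has an irreducible algebraic function if and only if it consists of points on a line $\ell$ together with one of the following:
\begin{itemize}
\item two pairs of points whose midpoints lie on $\ell$;
\item three points $a,b,c$ with $\frac13(a+b+c)\in\ell$;
\item three points $a,b,c$ with $\frac14(2a+b+c)\in\ell$, and possibly the point $\frac12(b+c)$.
\end{itemize}
In any rank, a long collinear set together with $r-2$ pairs centred at one of its interior points attains both bounds of Corollary~\ref{cor:main}(b).
\end{rmk}

\begin{rmk}\label{rmk:exceptions}
The bound in Theorem~\ref{thm:main} must grow at least exponentially. The following example comes from the series with symmetric monodromy group in~\cite{BH}. Let $r\ge3$, let $a_1,\dots,a_r$ be independent, and put
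\[
(2^r-1)\,a_0=\sum_{j=1}^r2^{j-1}a_j,\qquad\beta=\frac12\sum_{j=1}^ra_j .
\]
The configuration $(a_0,\dots,a_r)$ is a circuit of volume $2^r-1$. On $E(\beta)$ we have $\gamma_0=-(2^r-1)t$ and $\gamma_j=2^{j-1}t+\frac12$. The coordinate $\gamma_0$ is integral for $t\in(2^r-1)^{-1}\Z$. Exactly one of the others is integral for $t\in2^{-r}\Z\setminus\Z$, and none is for other $t$. These two sets interlace, so all vertices have the same age, as in the proof of Lemma~\ref{lem:circuit}. Since $D=2$, the pair is algebraic.

If it were elementary, the last operation would be a splitting. The weights $1/m_j$ would be proportional to distinct powers of $2$, so the largest would lie strictly between $\frac12$ and $1$, which is impossible. For $r=3$, this example gives the exceptional triangle of volume $7$ in~\cite{Bod2}.
\end{rmk}

\end{document}
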